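\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\Fq{{\mathbb F}_q}
\def\M{{\mathbb M}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[$q$-Matroids and Rank Metric Codes]{Which $q$-matroids come from Rank Metric Codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm can decide whether a $q$-matroid of rank two comes from a Delsarte rank metric code, and that the same is true for nonlinear codes. We prove that $q$-matroids on $\Fq^n$ which come from a Delsarte code, but from no code linear over an extension field, exist if and only if $n\ge 5$. The $q$-matroids of Delsarte codes turn out to be closed under unions and direct sums, and to include the non-Pappus $q$-matroid. Finally, we answer a question of Ghorpade and Johnsen by giving a class of codes, with a Wei duality, that yields strictly more $(q,m)$-polymatroids than Delsarte codes do.
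\end{abstract}

\maketitle

\section{Introduction}

A rank metric code is a set of $m\times n$ matrices over the finite field $\Fq$, in which the distance between two words is the rank of their difference. Two notions of linearity are in common use. A \emph{Delsarte code} \cite{Del} is an $\Fq$-subspace of the space of these matrices. A \emph{Gabidulin code} \cite{Gab}, in the wide sense in which we use the term, is an $\F_{q^m}$-subspace of $\F_{q^m}^n$. It becomes a Delsarte code when its coordinates are expanded in a basis. Jurrius and Pellikaan \cite{JP} attached a $q$-matroid to each Gabidulin code, while Shiromoto \cite{Sh} and Gorla, Jurrius, L\'opez and Ravagnani \cite{GJLR} attached a $(q,m)$-polymatroid to each Delsarte code. Ghorpade and Johnsen \cite{GJ} then showed that generalized weights and their Wei duality are properties of the polymatroid alone. This leaves the problem of saying which of these combinatorial objects come from codes.

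Call a $q$-matroid \emph{Delsarte representable} if, for some $m$, its rank function multiplied by $m$ is that of a Delsarte code with $m$ rows. The $q$-matroids of Gabidulin codes have this property. Examples that fail it are known from the work of Ceria and Jurrius \cite{CJ} and of Gluesing-Luerssen and Jany \cite{GLJ1}. Degen and K\"uhne \cite{DK} proved that almost all $q$-matroids come from no Gabidulin code, and noted that Gr\"obner bases decide whether a given one does. It is also known that the $q$-matroids of Gabidulin codes are not closed under direct sums \cite{GLJ2}. Much less is understood about Delsarte codes, and three questions stand out. First, do they represent any $q$-matroid that Gabidulin codes do not? Alfarano and Degen \cite{AD} study this in detail, with the non-Pappus $q$-matroid as a candidate, but as far as we know no example has been found. Second, can the Delsarte representable $q$-matroids be recognized? Third, Ghorpade and Johnsen \cite{GJ} ask for a larger class of codes that still gives $(q,m)$-polymatroids, and in which duality of polymatroids and Wei duality have a meaning in terms of codes. Their model is the class of almost affine codes of Simonis and Ashikhmin \cite{SA}, whose rank metric analogue was recently introduced by Bonini and Dinesen \cite{BD}.

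We answer all three questions, for every $q$. Our main result is Theorem~\ref{undecidable}: Delsarte representability is undecidable already for $q$-matroids of rank two, and so is representability by almost affine codes. In particular, the number of rows needed is not bounded by any computable function of $n$. The contrast with ordinary matroids is sharp, since every matroid of rank two is representable over all large fields. For the first question, Theorem~\ref{five} shows that the two notions of representability agree for $n\le4$ and differ for $n\ge5$. The smallest example consists of four lines in a projective space of dimension four. Further examples come from Theorem~\ref{compress}, which computes exactly the effect of generically reducing the number of rows of a code. It implies that Delsarte representable $q$-matroids are closed under unions and direct sums, and that the non-Pappus $q$-matroid is one of them. For the third question we use codes that are linear over a division ring. Theorem~\ref{beyond} shows that they give new $q$-matroids, and that finite additive codes already do so when $q$ is not a prime.

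Several ideas come from matroid theory. K\"uhne and Yashfe \cite{KY1,KY2} proved that multilinear and entropic representability of matroids are undecidable, by encoding group presentations in variants of Dowling geometries and applying a theorem of Slobodskoi. We follow this strategy. The new points are that the linear structure of the ground space allows the encoding in rank two, and that Mihailova's fibre product together with a division algebra makes all the ranks integral. Separating division rings from matrices by means of a group that is not residually finite is an idea of K\"uhne, Pendavingh and Yashfe \cite{KPY}. Theorem~\ref{compress} rests on the theory of noncommutative rank \cite{FR,IQS}.

Section~\ref{sec2} introduces the codes that we use and their polymatroids. Gabidulin and Delsarte codes are compared in Section~\ref{sec3}, and unions and the lifting of matroids are treated in Section~\ref{sec4}. Undecidability is proved in Section~\ref{sec5}. The question of Ghorpade and Johnsen is the subject of Section~\ref{sec6}.

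\section{Preliminaries about $(q,m)$-Polymatroids and Codes}
\label{sec2}

We fix a power $q$ of a prime $p$. Let $E=\Fq^n$, with standard basis $e_1,\dots,e_n$, and let $\Sigma(E)$ be the set of its subspaces. Orthogonal complements $X^\perp$ are taken for the dot product. Subspaces of dimension $1$ and $2$ are called \emph{points} and \emph{lines}.

\begin{definition}[\cite{Sh}]
A \emph{$(q,m)$-polymatroid} is a pair $P=(E,\rho)$, where $\rho$ is an integer valued function on $\Sigma(E)$ that is increasing and satisfies
$$
0\le\rho(X)\le m\dim X\quad\text{and}\quad \rho(X+Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y).
$$
Its \emph{rank} is $\rho(E)$, and its \emph{dual} $P^*$ has rank function $\rho(X^\perp)+m\dim X-\rho(E)$. A \emph{$q$-matroid} is a $(q,1)$-polymatroid, and a \emph{loop} is a point of rank $0$.
\end{definition}

For $1\le r\le\rho(E)$, the generalized weight $d_r(P)$ is the least dimension of a subspace $X$ with $\rho(E)-\rho(X^\perp)\ge r$. Wei duality \cite{GJ} says that, for each integer $s$, the numbers $d_r(P^*)$ with $r\equiv s$ and the numbers $n+1-d_r(P)$ with $r\equiv s+\rho(E)$ modulo $m$ together list $1,\dots,n$ exactly once.

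It will be convenient to allow rather general alphabets from the start.

\begin{definition}\label{defcode}
An \emph{alphabet} is a left vector space $V$ of finite dimension $m\ge1$ over a division ring $D$, which is also a right vector space over $\Fq$, the two actions commuting. A \emph{linear code} is a $D$-subspace $C$ of $V^n=V\otimes_{\Fq}E$. For $v\in E$ and $c\in C$ put $x_v(c)=\sum_i c_iv_i\in V$. For $X\in\Sigma(E)$ with basis $v_1,\dots,v_k$, let
$$
C|X=\{(x_{v_1}(c),\dots,x_{v_k}(c)):c\in C\}\quad\text{and}\quad \rho_C(X)=\dim_D C|X .
$$
We also write $C(X)=C\cap(V\otimes X)$ for the subcode supported on $X$.
\end{definition}

The kernel of $C\to C|X$ is $C(X^\perp)$. Hence $\rho_C(X)=\dim C-\dim C(X^\perp)$, which does not depend on the basis.

\begin{example}\label{excodes}
(a) For $D=\Fq$ and $V=\Fq^m$ we get the Delsarte codes in the space $\M_{m\times n}(\Fq)$ of $m\times n$ matrices. Here $c_1,\dots,c_n$ are the columns of $c$, and $\rho_C$ is the rank function used in \cite{GJ,Sh}.

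(b) For $D=V=\F_{q^s}$ we get the Gabidulin codes.

(c) For $D=\F_p$ and $V=\Fq^k$ we get the \emph{additive codes}, that is, the additive subgroups of $\M_{k\times n}(\Fq)$.

(d) Let $\Gamma$ be a group with a total order that is invariant on both sides. The formal series $\sum a_\gamma\gamma$ over $\Fq$ with well-ordered support form a division ring $\Fq((\Gamma))$, by the theorem of Malcev and Neumann \cite[\S14]{Lam}. Taking $D=V=\Fq((\Gamma))$, we get the \emph{convolutional codes over $\Gamma$}. The usual convolutional codes are the case $\Gamma=\mathbb Z$.
\end{example}

The space $V^*=\mathrm{Hom}_D(V,D)$ is an alphabet over the opposite division ring, with $\Fq$ acting by $(\varphi\alpha)(a)=\varphi(a\alpha)$. The \emph{dual code} $C^\perp\subseteq (V^*)^n$ is the annihilator of $C$ under the pairing $\sum_i\varphi_i(c_i)$. For Delsarte codes this is the trace dual. The argument of \cite{Sh} carries over as follows.

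\begin{proposition}\label{duality}
For every linear code $C$, the pair $P(C)=(E,\rho_C)$ is a $(q,m)$-polymatroid, and $P(C^\perp)=P(C)^*$. Moreover, $d_r(P(C))$ is the least dimension of a subspace of $E$ that supports an $r$-dimensional subcode of $C$.
\end{proposition}

\begin{proof}
Clearly $\rho_C$ is increasing and $\rho_C(X)\le m\dim X$. The kernel of $C\to C|(X+Y)$ is the intersection of the kernels for $X$ and $Y$, and the kernel for $X\cap Y$ contains their sum. This gives submodularity. The annihilator of $V\otimes X^\perp$ contains $V^*\otimes X$, and equals it by a dimension count. So $C^\perp(X)$ is the annihilator of $C+V\otimes X^\perp$, and
$$
\dim C^\perp(X)=m\dim X-\dim C+\dim C(X^\perp)=m\dim X-\rho_C(X).
$$
Applying this to $E$ and to $X^\perp$ gives $\rho_{C^\perp}(X)=\rho_C(X^\perp)+m\dim X-\rho_C(E)$. The last assertion follows from $\rho_C(E)-\rho_C(X^\perp)=\dim C(X)$.
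\end{proof}

\begin{definition}
Let $M=(E,\rho)$ be a $q$-matroid. A linear code $C$ \emph{represents} $M$ if $\rho_C=m\rho$. We call $M$ \emph{Gabidulin representable} or \emph{Delsarte representable} if some code of that kind represents it. We call $M$ \emph{almost affine} if, for some $m\ge1$, there is a subset $C\subseteq\M_{m\times n}(\Fq)$ such that $C|X$ has exactly $q^{m\rho(X)}$ elements for all $X\in\Sigma(E)$.
\end{definition}

Gabidulin representable $q$-matroids are Delsarte representable. These in turn are represented by additive codes, and any $q$-matroid represented by an additive code is almost affine. Placing the words of one Delsarte code on top of those of another adds their rank functions. We write $C^d$ for the stack of $d$ independent copies of $C$.

\begin{remark}\label{functions}
Let $C$ be a subset as in the last definition, and let $u,v\in E$. If $\rho(\spn{u,v})=2$, then $(x_u,x_v)$ takes every value in $\Fq^m\times\Fq^m$. If $\rho(\spn u)=\rho(\spn{u,v})=1$, then $x_u$ and $(x_u,x_v)$ both take $q^m$ values, and so $x_v=h\circ x_u$ for a map $h:\Fq^m\to\Fq^m$. This map is bijective if $\rho(\spn v)=1$, and it is linear if $C$ is a Delsarte code.
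\end{remark}

The next lemma lets us construct codes over infinite rings and then make them finite.

\begin{lemma}\label{specialize}
Let $C$ be a linear code for which $D$ has finite dimension over its centre $K$. Then there is an additive code $C'$, with alphabet of dimension $m'$, such that $\rho_{C'}/m'=\rho_C/m$. If $\Fq$ is a subfield of $K$ and acts on $V$ by scalars, then $C'$ can be taken to be a Delsarte code instead. If in addition $V=D=K$, it can be taken to be a Gabidulin code.
\end{lemma}

\begin{proof}
Regarding $V$ and $C$ as spaces over $K$ multiplies both $m$ and $\rho_C$ by $[D:K]$. So we may assume that $D=K$ and $V=K^m$. Note that $K$ has characteristic $p$. Consider the entries of a generator matrix of $C$ and of the matrices by which $\Fq$ acts. Each $\rho_C(X)$ is the rank of a matrix over the ring generated by these entries. Adjoin to this ring the inverse of a nonzero minor of largest size, for each of the finitely many $X$ with $\rho_C(X)>0$. We obtain a finitely generated $\F_p$-algebra, and its quotient by a maximal ideal is a finite field $K_0$. Reduction preserves the action of $\Fq$ and all the ranks. It gives a linear code over $K_0$ with the same rank function. Now restrict scalars to $\F_p$ in the first case, restrict them to $\Fq\subseteq K_0$ in the second, and keep $K_0$ in the third.
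\end{proof}

\section{Gabidulin Codes versus Delsarte Codes}
\label{sec3}

Let $\cS$ be a set of lines of $E$, any two of which meet only in $0$. Giving rank $1$ to the members of $\cS$, and rank $\min\{\dim X,2\}$ to every other $X$, defines a $q$-matroid $M(\cS)$; see \cite[\S4]{GLJ1}.

A $2\times n$ matrix $G$ over a field $K\supseteq\Fq$ gives an $\Fq$-linear map
$$
\omega_G:\textstyle\bigwedge^2E\to K,\qquad u\wedge v\mapsto\det(Gu,Gv),
$$
where $u$ and $v$ are written as columns. For the code generated by $G$, the line $\spn{u,v}$ has rank less than $2$ if and only if $\omega_G(u\wedge v)=0$. Suppose that $n\ge4$ and that the set $\cS$ of such lines has at most five members. Every point, and every $3$-dimensional subspace, is incident with at least seven lines. So there is no loop and no $3$-dimensional subspace of rank less than $2$. It follows from submodularity that the lines of $\cS$ are pairwise disjoint, and that the code represents $M(\cS)$.

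Now let $n=5$, and let $L_1,\dots,L_5$ be the lines defined by
\begin{gather*}
w_1=e_1\wedge e_2,\qquad w_2=e_3\wedge e_4,\qquad w_3=(e_1+e_3)\wedge e_5,\\
w_4=(e_2+e_4)\wedge(e_1+e_2+e_5),\qquad w_5=(e_1+e_2+e_3+e_4)\wedge(e_5-e_4).
\end{gather*}
They form the classical configuration of five associated lines of C.~Segre. Indeed, expanding the products shows that
\begin{equation}\label{segre}
w_5=w_1-w_2+w_3+w_4 .
\end{equation}

\begin{lemma}\label{fivelines}
Let $b,\lambda$ be indeterminates over $\Fq$, and put $a=(1+\lambda b)/(\lambda-1)$ and $c=\lambda b$. Then the code generated by
$$
G=\begin{pmatrix}1&a&0&0&c\\0&0&1&b&c\end{pmatrix}
$$
represents $M(\{L_1,\dots,L_5\})$.
\end{lemma}

\begin{proof}
Up to sign, the nonzero $2\times2$ minors of $G$ are $1,a,b,c,ab,ac,bc$. The field $\Fq(a,b,c)$ has transcendence degree $2$, and $ac-ab-bc-b=0$. As a polynomial in three variables, the left side is irreducible, so it generates all relations among $a,b,c$. Hence the minors span a space of dimension $6$ over $\Fq$, and $\ker\omega_G$ has dimension $4$. It contains the independent elements $w_1,\dots,w_4$, which therefore span it.

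We determine the decomposable elements of the kernel. Write $e_{ij}=e_i\wedge e_j$, and similarly for three indices. Then $\alpha w_1+\beta w_2+\gamma w_3+\delta w_4=\theta+v\wedge e_5$, where
$$
\theta=(\alpha-\delta)e_{12}+\beta e_{34}-\delta e_{14}-\delta e_{24},\qquad v=\gamma(e_1+e_3)+\delta(e_2+e_4).
$$
If $v=0$, this is decomposable only if $\alpha\beta=0$. If $v\neq0$ and it is decomposable, then it equals $v\wedge(e_5+y)$ for some $y\in\spn{e_1,\dots,e_4}$. In that case $\theta=v\wedge y$, and so
$$
0=\theta\wedge v=\gamma(\alpha-\delta)e_{123}+\delta(\alpha-\gamma)e_{124}+\gamma(\beta+\delta)e_{134}+\delta(\beta+\gamma)e_{234}.
$$
If just one of $\gamma,\delta$ is nonzero, this gives $\alpha=\beta=0$. If both are nonzero, it gives $\alpha=-\beta=\gamma=\delta$. Thus $L_1,\dots,L_5$ are the only lines of rank less than $2$.
\end{proof}

Removing one of the five lines has the same effect as removing a line from the Pappus configuration: it forces two parameters not to commute.

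\begin{theorem}\label{five}
There is a $q$-matroid on $\Fq^n$ that is Delsarte representable, but not Gabidulin representable, if and only if $n\ge5$. For $n=5$, one such $q$-matroid is $M(\{L_1,L_2,L_3,L_4\})$.
\end{theorem}

\begin{proof}
Let $M=M(\{L_1,\dots,L_4\})$. If a matrix $G$ over an extension field generated a code representing $M$, then $\omega_G$ would vanish on $w_1,\dots,w_4$ but not on $w_5$. This is impossible by \eqref{segre}.

Let $\Lambda$ and $B$ be $2\times2$ matrices whose eight entries are indeterminates, and let $K$ be the field that they generate over $\Fq$. Put $A=(\Lambda-1)^{-1}(1+\Lambda B)$. Over the alphabet $K^2$, consider the code
$$
C=\{(s,\ As,\ t,\ Bt,\ \Lambda B(s+t)):s,t\in K^2\}.
$$
Clearly $\rho_C(X)\le2\min\{\dim X,2\}$, and $\rho_C(L_i)\le2$ for $i=1,2,3$. Since $1+A+\Lambda B=\Lambda A$, we have $x_{e_1+e_2+e_5}=\Lambda x_{e_2+e_4}$, and so $\rho_C(L_4)\le2$ as well. Specializing $\Lambda$ and $B$ to the scalar matrices $\lambda$ and $b$ gives two copies of the code of Lemma~\ref{fivelines}. Ranks do not increase under specialization. Hence $\rho_C(X)$ is twice the rank of $X$ in $M$, except possibly for $X=L_5$.

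To treat $L_5$, put $\Theta=(\Lambda-1)^{-1}\Lambda$ and $\Psi=B(1+B)^{-1}$, and let $s'=(1+B)s$ and $t'=(1+B)t$. Since $1+A=\Theta(1+B)$, we find
$$
x_{e_1+e_2+e_3+e_4}=\Theta s'+t',\qquad x_{e_5-e_4}=(\Lambda-1)(\Theta\Psi s'+\Psi t').
$$
Both vanish exactly when $t'=-\Theta s'$ and $(\Theta\Psi-\Psi\Theta)s'=0$. The entries of $\Theta$ and $\Psi$ generate $K$, so they are algebraically independent. The commutator of two such matrices is invertible, because that of the two off-diagonal matrix units is invertible. Hence $\rho_C(L_5)=4$, and $C$ represents $M$. By Lemma~\ref{specialize}, $M$ is Delsarte representable. For $n>5$, append zero columns to the code.

Now let $M$ be Delsarte representable with $n\le4$. If $M$ has rank $1$, its loops are the points of a subspace, and any linear map $E\to\F_{q^n}$ with this kernel represents it. Rank $0$ is trivial, and ranks $n-1$ and $n$ follow by duality. So we may assume that $n=4$ and that $M$ has rank $2$. If $M$ has a loop, it is obtained from a $q$-matroid on $\Fq^3$, and we append a zero coordinate to a code for the latter. If some $3$-dimensional subspace has rank $1$, then $M^*$ has a loop. We are left with $M=M(\cS)$.

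If $|\cS|\le2$, we may take $\cS$ to be $\emptyset$, $\{\spn{e_1,e_2}\}$ or $\{\spn{e_1,e_2},\spn{e_3,e_4}\}$. With indeterminates $a,b,c,d$, use respectively
$$
\begin{pmatrix}1&0&a&b\\0&1&c&d\end{pmatrix},\qquad
\begin{pmatrix}1&a&0&c\\0&0&1&b\end{pmatrix},\qquad
\begin{pmatrix}1&a&0&0\\0&0&1&b\end{pmatrix}.
$$
In each case the nonzero $2\times2$ minors are linearly independent over $\Fq$. So these matrices represent $M(\cS)$, and Lemma~\ref{specialize} applies.

If $|\cS|\ge3$, choose the basis so that $\cS$ contains $\spn{e_1,e_2}$, $\spn{e_3,e_4}$ and $\spn{e_1+e_3,e_2+e_4}$. By Remark~\ref{functions}, a Delsarte code for $M$ has the form $\{(s,As,t,Bt):s,t\in\Fq^m\}$, and the third line forces $A=B$. For a point or line $X$, let $N_X(y)$ be the matrix of the map sending $(s,t)$ to the values of $x_v$ on the word $(s,ys,t,yt)$, where $v$ runs over a basis of $X$. Its entries are polynomials in $y$, and the block matrix $N_X(A)$ has rank $m\rho(X)$. Let $\alpha_1,\dots,\alpha_m$ be the eigenvalues of $A$ in $\overline{\F}_q$. If $X\notin\cS$, then $N_X(A)$ has independent rows, and so has each $N_X(\alpha_i)$, as one sees from a left eigenvector of $A$. If $X\in\cS$, then putting $A$ in triangular form shows that the ranks of the $N_X(\alpha_i)$ add up to at most $m$. Each is at least $1$ by the case of points, so each equals $1$. Hence the Gabidulin code $\{(s,\alpha_1s,t,\alpha_1t)\}$ over $\Fq(\alpha_1)$ has the correct rank on all points and lines, and it represents $M$.
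\end{proof}

\section{Compression of Delsarte Codes}
\label{sec4}

Multiplying the words of a Delsarte code on the left by a fixed matrix gives a code with a different number of rows. We show that, after stacking enough copies, the obvious upper bound for its rank function is attained on all subspaces at once. The tool is the following result on noncommutative rank, due to Fortin and Reutenauer \cite{FR} and, in the form below, to Ivanyos, Qiao and Subrahmanyam \cite{IQS}.

\begin{theorem}[\cite{FR,IQS}]\label{ncrank}
Let $U,U'$ be finite dimensional spaces over an algebraically closed field $K$, and let $\cB$ be a subspace of $\mathrm{Hom}(U,U')$. For a subspace $W\subseteq U$, let $\cB W$ be the span of the images of $W$ under the members of $\cB$. Put
$$
\nu=\min_W\,(\dim U-\dim W+\dim\cB W).
$$
Then for some $d\ge1$ there is a $d\times d$ block matrix with blocks in $\cB$ that has rank $d\nu$.
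\end{theorem}

\begin{theorem}\label{compress}
Let $C\subseteq\M_{m\times n}(\Fq)$ be a Delsarte code and let $\mu$ be a positive integer. Define
$$
\rho(X)=\min_{Y\subseteq X}\big(\rho_C(Y)+\mu(\dim X-\dim Y)\big)\quad\text{for }X\in\Sigma(E).
$$
Then there are $d\ge1$ and $g\in\M_{d\mu\times dm}(\Fq)$ such that the Delsarte code $gC^d=\{gc:c\in C^d\}$ has rank function $d\rho$.
\end{theorem}

\begin{proof}
For any $g$ and any $Y\subseteq X$, the space $(gC^d)|Y$ has dimension at most $d\rho_C(Y)$. Each further basis vector of $X$ adds at most $d\mu$. So the rank function of $gC^d$ is at most $d\rho$.

For the lower bound, let $K=\overline{\F}_q$ and $C_K=C\otimes K$. The definition of $\rho_C$ extends to all $K$-subspaces of $K^n$, and the extension is submodular and invariant under the Galois group. Fix $X$, and let $Z$ be a matrix whose columns form a basis of $X$. Let $\cB$ be the space of maps $c\mapsto gcZ$ on $C_K$, for $g\in\M_{\mu\times m}(K)$. Given $W\subseteq C_K$, put
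$$
Y=\{v\in X\otimes K: cv=0\text{ for all }c\in W\}.
$$
The rows of the matrices $cZ$ with $c\in W$ span a space of dimension $\dim X-\dim Y$. The space $\cB W$ consists of all matrices with $\mu$ rows taken from that space. Also $\dim C-\dim W\ge\rho_C(Y)$. Hence the number $\nu$ of Theorem~\ref{ncrank} is at least the minimum of
$$
\rho_C(Y)+\mu(\dim X-\dim Y)
$$
over the $K$-subspaces $Y$ of $X\otimes K$. By submodularity, the sum of two minimizers is a minimizer. The largest minimizer is then Galois invariant, and so it is spanned by vectors of $X$. Thus $\nu\ge\rho(X)$.

A $d\times d$ block matrix over $\cB$ is a map $c\mapsto gcZ$ on $C_K^d$ with $g\in\M_{d\mu\times dm}(K)$. So for some $d$, there is a $g$ for which this map has rank at least $d\rho(X)$. Block diagonal matrices show that the same holds for all multiples of $d$, and we choose one $d$ that works for every $X$. For each $X$ the suitable $g$ form a nonempty Zariski open set, so one $g$ suits them all. Its entries lie in some $\F_{q^e}$. Expanding in a basis of $\F_{q^e}$ turns $C^d\otimes\F_{q^e}$ into $C^{de}$, turns $g$ into a matrix over $\Fq$, and multiplies all ranks by $e$.
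\end{proof}

The \emph{union} of $q$-matroids $(E,\rho_1),\dots,(E,\rho_t)$ has rank function
$$
X\mapsto\min_{Y\subseteq X}\big(\rho_1(Y)+\dots+\rho_t(Y)+\dim X-\dim Y\big).
$$
The \emph{direct sum} of $(E_1,\rho_1)$ and $(E_2,\rho_2)$ is the union, on $E_1\oplus E_2$, of the $q$-matroids with rank functions $\rho_i\circ\pi_i$, where $\pi_i$ is the projection to $E_i$. See \cite{CJ,GLJ2}.

\begin{corollary}\label{union}
Unions and direct sums of Delsarte representable $q$-matroids are Delsarte representable.
\end{corollary}

\begin{proof}
By stacking copies, we may assume that the given $q$-matroids are represented by codes with the same number $\mu$ of rows. Stacking these codes gives a code with rank function $\mu(\rho_1+\dots+\rho_t)$, and we apply Theorem~\ref{compress}. For direct sums, note that $\rho_i\circ\pi_i$ is represented by adding zero columns.
\end{proof}

In particular, the direct sums of Gabidulin representable $q$-matroids that are shown in \cite{GLJ2} not to be Gabidulin representable all come from Delsarte codes.

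Next, let $N$ be a matroid on $\{1,\dots,n\}$ with rank function $r$. For a set $S$ of coordinates, let $E_S$ be the span of the $e_i$ with $i\in S$. The \emph{lift} of $N$ is the $q$-matroid $\widehat N$ with rank function
$$
\rho(X)=\min_S\big(r(S)+\dim X-\dim(X\cap E_S)\big);
$$
compare the embedding by cyclic flats studied by Fulcher \cite{Ful}. Recall that $N$ is \emph{multilinear} over a field $K$ if, for some $\mu\ge1$, there is a subspace $H\subseteq(K^\mu)^n$ whose projection to each set $S$ of coordinates has dimension $\mu\, r(S)$.

\begin{theorem}\label{lift}
Let $N$ be a matroid. Then:
\begin{enumerate}
\item[{\rm (a)}] $\widehat N$ is Gabidulin representable if and only if $N$ is representable over a field of characteristic $p$;
\item[{\rm (b)}] $\widehat N$ is Delsarte representable if and only if $N$ is multilinear over a field of characteristic $p$.
\end{enumerate}
\end{theorem}

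\begin{proof}
We have $\rho(E_S)=r(S)$, which proves both ``only if'' statements. For the converses we may enlarge the field $K$ so that it contains $\Fq$.

(a) Let $G$ represent $N$ over $K$, and let $T$ be a diagonal matrix of indeterminates. Let the columns of $Z$ be a basis of $X$. By the Cauchy--Binet formula, the rank of $GTZ$ is the largest size of a set that is independent both in $N$ and in the row matroid of $Z$. The rows of $Z$ outside $S$ have rank $\dim X-\dim(X\cap E_S)$. So this size is $\rho(X)$, by Edmonds' matroid intersection theorem \cite[\S11.3]{Ox}. Apply Lemma~\ref{specialize} to the code generated by $GT$.

(b) By Lemma~\ref{specialize} we may assume that $K=\Fq$. Let $C$ consist of the $\mu n\times n$ block diagonal matrices whose diagonal blocks are the columns $h_1,\dots,h_n$, for $h\in H$. If $S$ is the smallest set with $Y\subseteq E_S$, then $\rho_C(Y)=\mu\,r(S)$. The minimum in Theorem~\ref{compress} is therefore $\mu\rho(X)$.
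\end{proof}

\begin{example}\label{pappus}
The lift of the non-Pappus matroid is the \emph{non-Pappus $q$-matroid} on $\Fq^9$. It gives rank $2$ to the eight spaces $E_S$ with
$$
S=145,\ 168,\ 179,\ 246,\ 257,\ 289,\ 358,\ 367,
$$
and rank $\min\{\dim X,3\}$ to every other $X$. It is not Gabidulin representable, by the theorem of Pappus. We claim that it is Delsarte representable for every $q$. Following the usual representation over a skew field (see \cite{PvZ}), take $2\times2$ matrices $A,B$ of indeterminates over $\Fq$, and let $H$ consist of the words
\begin{multline*}
(s,\ t,\ u,\ s+t+u,\ As+t+u,\ s+Bt+u,\\ As+ABt+u,\ BAs+Bt+u,\ BAs+ABt+u),
\end{multline*}
where $s,t,u$ are columns of length $2$. The eight listed triples have projections of dimension at most $4$. The triple $349$ has a projection of dimension $4+\operatorname{rank}(AB-BA)=6$. Specializing $A$ and $B$ to scalar indeterminates gives two copies of a representation of the Pappus matroid, which supplies all the other lower bounds. So the non-Pappus matroid is multilinear in characteristic $p$, and Theorem~\ref{lift} applies.
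\end{example}

\section{Undecidability in Rank Two}
\label{sec5}

An element $w$ of a group $G$ \emph{survives in a finite quotient} if some homomorphism from $G$ to a finite group sends it to an element other than $1$. We use the following two known theorems.

\begin{theorem}[Slobodskoi \cite{Sl}; see also \cite{BW}]\label{slob}
No algorithm decides, given a finite presentation of a group and a word $w$ in its generators, whether $w$ survives in a finite quotient.
\end{theorem}

\begin{theorem}[\cite{Cl,KLM}]\label{domain}
Let $\Gamma$ be a finitely generated torsion-free group with an abelian subgroup of finite index. Then the group algebra of $\Gamma$ over any field has no zero divisors.
\end{theorem}

Let $G$ be a finitely presented group and $w$ a word. By adding generators for inverses and for initial segments of words, one can compute a presentation of $G$ with generators $g_0,\dots,g_N$, where $N\ge1$ and $g_N=w$, and relations
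$$
g_ig_j=g_k\quad\text{for }(i,j,k)\in R,
$$
where $R$ contains all the triples $(i,0,i)$. In particular $g_0=1$. Let $n=2N+2$, and rename the standard basis of $E$ as $u_0,\dots,u_N,v_0,\dots,v_N$.

\begin{definition}
A $q$-matroid on $E$ is \emph{admissible} for $(G,w)$, with the chosen presentation, if:
\begin{enumerate}
\item[(A1)] $E$ and $\spn{u_0,v_0}$ have rank $2$;
\item[(A2)] $\spn{u_i}$, $\spn{v_i}$, $\spn{u_0,u_i}$ and $\spn{v_0,v_i}$ have rank $1$ for all $i$;
\item[(A3)] $\spn{u_0+v_j,\ u_i+v_k}$ has rank $1$ for all $(i,j,k)\in R$;
\item[(A4)] $\spn{u_0-u_N}$ has rank $1$.
\end{enumerate}
\end{definition}

There are finitely many admissible $q$-matroids, and they can be listed from the presentation.

\begin{proposition}\label{encode}
Let $G$ and $w$ be as above.
\begin{enumerate}
\item[{\rm (a)}] If some admissible $q$-matroid is almost affine, then $w$ survives in a finite quotient of $G$.
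\item[{\rm (b)}] Let $D$ be a division ring with $\Fq$ in its centre, and let $\theta:G\to D^\times$ be a homomorphism with $\theta(w)\ne1$. Then some linear code with alphabet $V=D$ represents an admissible $q$-matroid.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $C\subseteq\M_{m\times n}(\Fq)$ be the code. After a translation we may assume that $0\in C$. We use Remark~\ref{functions} repeatedly. By (A1), the pair $(s,t)=(x_{u_0},x_{v_0})$ takes every value in $\Fq^m\times\Fq^m$. By (A2), there are permutations $\varphi_i,\psi_i$ of $\Fq^m$ with
$$
x_{u_i}=\varphi_i(s)\quad\text{and}\quad x_{v_i}=\psi_i(t).
$$
They fix $0$, and $\varphi_0$ and $\psi_0$ are the identity. Let $(i,j,k)\in R$. The function $x_{u_0+v_j}=s+\psi_j(t)$ takes all values, so by (A3) there is a map $h$ such that
$$
\varphi_i(s)+\psi_k(t)=h\big(s+\psi_j(t)\big)\quad\text{for all }s,t\in\Fq^m.
$$
Setting $t=0$ gives $h=\varphi_i$, and setting $s=0$ then gives $\psi_k=\varphi_i\circ\psi_j$. The triples $(i,0,i)$ show that $\psi_i=\varphi_i$. Hence $g_i\mapsto\varphi_i$ defines a homomorphism from $G$ to the finite group of permutations of $\Fq^m$. By (A4), $s-\varphi_N(s)$ is not identically zero. So the image of $w$ is not the identity.

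(b) Put $a_i=\theta(g_i)^{-1}$, so that $a_0=1$ and $a_k=a_ja_i$ for $(i,j,k)\in R$. Let
$$
C=\{(sa_0,\dots,sa_N,\ ta_0,\dots,ta_N):s,t\in D\}.
$$
The alphabet has dimension $1$, so $P(C)$ is a $q$-matroid by Proposition~\ref{duality}. Conditions (A1) and (A2) are clear. Condition (A3) holds because $sa_i+ta_k=(s+ta_j)a_i$, and (A4) holds because $a_N\ne1$.
\end{proof}

The two parts of this proposition do not yet match. A finite quotient of $G$ gives a Delsarte code, by way of a matrix representation, but its ranks need not be multiples of $m$. A division ring guarantees integrality, but the finite subgroups of division rings of characteristic $p$ are cyclic. We close the gap by changing the group, with the help of Mihailova's fibre product \cite{Mih}.

Let $G$ be the quotient of the free group $\Phi$ on $y_1,\dots,y_a$ by the relators $r_1,\dots,r_b$, and let $w\in\Phi$. Let $G'$ be generated by $\Phi\times\Phi$ and a new element $z$, subject to the relations that $z$ commutes with every $(y_i,y_i)$ and every $(r_j,1)$. Let $w'$ be the commutator of $z$ and $(w,1)$. Clearly a finite presentation of $G'$ can be computed from that of $G$.

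\begin{lemma}\label{fibre}
With this notation:
\begin{enumerate}
\item[{\rm (a)}] If $w'$ survives in a finite quotient of $G'$, then $w$ survives in a finite quotient of $G$.
\item[{\rm (b)}] If $w$ survives in a finite quotient of $G$, then there is a homomorphism $\theta:G'\to D^\times$ with $\theta(w')\neq1$, where $D$ is a division ring of finite dimension over its centre and the centre contains $\Fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta$ map $G'$ to a finite group, with $\theta(w')\ne1$. Let $Q$ be the set of $y\in\Phi$ such that $\theta(y,1)$ commutes with $\theta(z)$. It is a subgroup of finite index, and it contains each $r_j$ but not $w$. Conjugation by $(y_i,y_i)$ fixes $z$ and sends $(y,1)$ to $(y_iyy_i^{-1},1)$. Hence $Q$ is normal, and $\Phi/Q$ is a finite quotient of $G$ in which $w$ survives.

(b) Let $Q$ be a normal subgroup of finite index in $\Phi$ that contains each $r_j$ but not $w$. Put $H=\Phi/Q$ and $\Gamma_0=\Phi/[Q,Q]$. We recall why $\Gamma_0$ is torsion-free. Suppose that $y^k\in[Q,Q]$ with $k\ge1$, and let $Q'$ be generated by $Q$ and $y$. As $Q'$ is free, $Q'/[Q',Q']$ is torsion-free, and so $y\in[Q',Q']$. As $Q'/Q$ is cyclic, this gives $y\in Q$. Then $Q'=Q$ and $y\in[Q,Q]$.

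The group $\Gamma_0\times\Gamma_0$ acts on the set $H$ by $(y,y')\cdot h=yhy'^{-1}$, and hence on the free abelian group $\mathbb Z^H$. The semidirect product
$$
\Gamma=\mathbb Z^H\rtimes(\Gamma_0\times\Gamma_0)
$$
is torsion-free. It has the finitely generated abelian normal subgroup $A=\mathbb Z^H\times(Q/[Q,Q])^2$ of finite index. The identity element of $H$ is fixed by each $(y_i,y_i)$ and each $(r_j,1)$, and it is moved by $(w,1)$. So sending $z$ to the corresponding basis vector of $\mathbb Z^H$ defines a homomorphism $G'\to\Gamma$ under which $w'$ has nontrivial image.

By Theorem~\ref{domain}, $\Fq[\Gamma]$ has no zero divisors. It is a finitely generated module over $\Fq[A]$. The latter is a finitely generated module over its subring of invariants under the finite group $\Gamma/A$, and this subring is central in $\Fq[\Gamma]$. Inverting its nonzero elements gives a ring $D$ without zero divisors that has finite dimension over a central subfield containing $\Fq$. Such a ring is a division ring, and $\Gamma\subseteq D^\times$.
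\end{proof}

We can now prove the main result. A $q$-matroid is understood to be given by the table of its ranks.

\begin{theorem}\label{undecidable}
Let $q$ be any prime power. No algorithm decides whether a given $q$-matroid of rank two is Delsarte representable, and no algorithm decides whether it is almost affine. More generally, let $\mathcal K$ be any class of almost affine $q$-matroids of rank two that contains all the Delsarte representable ones. Then membership in $\mathcal K$ is undecidable.
\end{theorem}

\begin{proof}
Given $(G,w)$, form $(G',w')$ and list the $q$-matroids that are admissible for it. We claim that $w$ survives in a finite quotient of $G$ if and only if some member of the list lies in $\mathcal K$. The theorem then follows from Theorem~\ref{slob}.

Suppose that $w$ survives. By Lemma~\ref{fibre}(b) and Proposition~\ref{encode}(b), a member of the list is represented over a division ring that has finite dimension over its centre, with $\Fq$ in the centre. By Lemma~\ref{specialize} it is Delsarte representable, and so it lies in $\mathcal K$. Conversely, suppose that a member of the list lies in $\mathcal K$. It is almost affine, so $w'$ survives in a finite quotient of $G'$ by Proposition~\ref{encode}(a). Then $w$ survives in a finite quotient of $G$, by Lemma~\ref{fibre}(a).
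\end{proof}

\begin{corollary}
There is no computable function $f$ such that every Delsarte representable $q$-matroid of rank two on $\Fq^n$ is represented by a Delsarte code with at most $f(n)$ rows. Further, the class of Delsarte representable $q$-matroids has infinitely many excluded minors of rank two.
\end{corollary}

\begin{proof}
Given such an $f$, an exhaustive search would decide representability. The class is closed under minors, because the restriction to $X$ is represented by $C|X$ and the contraction of $X$ by $C(X^\perp)$. Taking minors does not increase the rank, and all $q$-matroids of rank at most one belong to the class. So a finite list of excluded minors of rank two would also give an algorithm.
\end{proof}

\section{Beyond Delsarte Codes}
\label{sec6}

We return to the question of Ghorpade and Johnsen. The linear codes of Definition~\ref{defcode} include the Delsarte codes and are closed under duality. By Proposition~\ref{duality}, each of them gives a $(q,m)$-polymatroid, dual codes give dual polymatroids, and the generalized weights are the least dimensions of supports of subcodes. Thus the Wei duality of \cite{GJ} is a statement about the supports of subcodes of $C$ and $C^\perp$. It remains to see that new polymatroids arise, and not merely through a change of scale. In both parts below, $\rho$ is the rank function of the $q$-matroid, and for no $m$ does the $(q,m)$-polymatroid $(E,m\rho)$ come from a Delsarte code with $m$ rows.

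\begin{theorem}\label{beyond}
\begin{enumerate}
\item[{\rm (a)}] If $q$ is not a prime, then there is a $q$-matroid of rank two on $\Fq^4$ that is represented by an additive code, and hence is almost affine, but is not Delsarte representable.
\item[{\rm (b)}] For every $q$, there is a $q$-matroid of rank two that is represented by a convolutional code over an ordered group, but is not almost affine.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $D$ be the division ring of fractions of the skew polynomial ring $\Fq[\tau]$, in which $\alpha\tau=\tau\alpha^p$ for $\alpha\in\Fq$. It has finite dimension over its centre. Take $V=D$, with $\Fq$ acting by right multiplication, and let
$$
C=\{(s,\ s\tau,\ t,\ t\tau):s,t\in D\}.
$$
Then $M=P(C)$ is a $q$-matroid of rank two, and by Lemma~\ref{specialize} it is represented by an additive code. In $M$, the line $\spn{e_1,e_3}$ has rank $2$, while $\spn{e_2}$, $\spn{e_1,e_2}$ and $\spn{e_3,e_4}$ have rank $1$. For each $\alpha\in\Fq$, the line $\spn{e_1+\alpha e_3,\ e_2+\alpha^pe_4}$ also has rank $1$, because $s\tau+t\tau\alpha^p=(s+t\alpha)\tau$.

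Suppose that a Delsarte code represents $M$. By Remark~\ref{functions} it has the form $\{(s,As,t,Bt):s,t\in\Fq^m\}$ with $A\neq0$, and for each $\alpha\in\Fq$ there is a matrix $H$ such that
$$
As+\alpha^pBt=H(s+\alpha t)\quad\text{for all }s,t.
$$
Thus $H=A$ and $\alpha^pB=\alpha A$. Taking $\alpha=1$ gives $B=A$, and taking $\alpha\notin\F_p$ gives $A=0$. This is a contradiction.

(b) Let $\Gamma$ be Thompson's group $F$. It is infinite, nonabelian and finitely presented, all its proper quotients are abelian, and it has a total order that is invariant on both sides \cite[\S\S3--4]{CFP}. Let $w$ be a nontrivial commutator in $\Gamma$. Then $w$ survives in no finite quotient. Apply Proposition~\ref{encode}(b) to the inclusion of $\Gamma$ in $\Fq((\Gamma))^\times$. We obtain a convolutional code over $\Gamma$ that represents a $q$-matroid admissible for $(\Gamma,w)$. This $q$-matroid is not almost affine, by Proposition~\ref{encode}(a).
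\end{proof}

\begin{remark}
Part (a) shows that, when $q$ is not a prime, the question of \cite{GJ} is already answered by finite codes, namely the additive ones. The dimension $4$ is the least possible there, since all $q$-matroids with $n\le3$ are Gabidulin representable by the proof of Theorem~\ref{five}. When $q$ is a prime, additive codes are Delsarte codes, and our example needs an infinite alphabet. We have not settled whether, for prime $q$, every almost affine $q$-matroid is Delsarte representable. This is the analogue of a question of Simonis and Ashikhmin \cite{SA} for matroids.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} G. N. Alfarano and S. Degen, Representability of $q$-matroids via rank-metric codes, arXiv:2605.15780 (2026).

\bibitem{BD} M. Bonini and J. V. Dinesen, Almost affine vector rank-metric codes, arXiv:2605.28072 (2026).

\bibitem{BW} M. R. Bridson and H. Wilton, The triviality problem for profinite completions, \emph{Invent. Math.} \textbf{202} (2015), 839--874.

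\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} \textbf{42} (1996), 215--256.

\bibitem{CJ} M. Ceria and R. Jurrius, The direct sum of $q$-matroids, \emph{J. Algebraic Combin.} \textbf{59} (2024), 291--330.

\bibitem{Cl} G. H. Cliff, Zero divisors and idempotents in group rings, \emph{Canad. J. Math.} \textbf{32} (1980), 596--602.

\bibitem{DK} S. Degen and L. K\"uhne, Most $q$-matroids are not representable, arXiv:2408.06795 (2024).

\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} \textbf{25} (1978), 226--241.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} \textbf{52} (2004), B52f.

\bibitem{Ful} A. Fulcher, A cyclic flat embedding theorem for transversal $q$-matroids, arXiv:2603.13550 (2026).

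\bibitem{Gab} E. M. Gabidulin, Theory of codes with maximum rank distance, \emph{Probl. Inf. Transm.} \textbf{21} (1985), 1--12.

\bibitem{GJ} S. R. Ghorpade and T. Johnsen, A polymatroid approach to generalized weights of rank metric codes, \emph{Des. Codes Cryptogr.} \textbf{88} (2020), 2531--2546. We refer to the arXiv version of 2019.

\bibitem{GLJ1} H. Gluesing-Luerssen and B. Jany, $q$-Polymatroids and their relation to rank-metric codes, \emph{J. Algebraic Combin.} \textbf{56} (2022), 725--753.

\bibitem{GLJ2} H. Gluesing-Luerssen and B. Jany, Representability of the direct sum of $q$-matroids, arXiv:2211.11626 (2022).

\bibitem{GJLR} E. Gorla, R. Jurrius, H. H. L\'opez and A. Ravagnani, Rank-metric codes and $q$-polymatroids, \emph{J. Algebraic Combin.} \textbf{52} (2020), 1--19.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Constructive non-commutative rank computation is in deterministic polynomial time, \emph{Comput. Complexity} \textbf{27} (2018), 561--593.

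\bibitem{JP} R. Jurrius and R. Pellikaan, Defining the $q$-analogue of a matroid, \emph{Electron. J. Combin.} \textbf{25} (2018), P3.2.

\bibitem{KLM} P. H. Kropholler, P. A. Linnell and J. A. Moody, Applications of a new $K$-theoretic theorem to soluble group rings, \emph{Proc. Amer. Math. Soc.} \textbf{104} (1988), 675--684.

\bibitem{KPY} L. K\"uhne, R. Pendavingh and G. Yashfe, Von Staudt constructions for skew-linear and multilinear matroids, \emph{Comb. Theory} \textbf{3} (2023).

\bibitem{KY1} L. K\"uhne and G. Yashfe, Representability of matroids by $c$-arrangements is undecidable, \emph{Israel J. Math.} \textbf{252} (2022), 95--147.

\bibitem{KY2} L. K\"uhne and G. Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465 (2022).

\bibitem{Lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Springer, 2001.

\bibitem{Mih} K. A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} \textbf{119} (1958), 1103--1105.

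\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PvZ} R. A. Pendavingh and S. H. M. van Zwam, Skew partial fields, multilinear representations of matroids, and a matrix tree theorem, \emph{Adv. in Appl. Math.} \textbf{50} (2013), 201--227.

\bibitem{Sh} K. Shiromoto, Codes with the rank metric and matroids, \emph{Des. Codes Cryptogr.} \textbf{87} (2019), 1765--1776.

\bibitem{SA} J. Simonis and A. Ashikhmin, Almost affine codes, \emph{Des. Codes Cryptogr.} \textbf{14} (1998), 179--197.

\bibitem{Sl} A. M. Slobodskoi, Unsolvability of the universal theory of finite groups, \emph{Algebra and Logic} \textbf{20} (1981), 139--156.

\end{thebibliography}

\end{document}
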